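\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\Prob}{\mathrm{Prob}}
\begin{document}
\title{Depletion and Front Diffusion in Flipping Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a rigorous analysis of the front in the directed flipping process. First, we determine the depletion zone beyond leading order. The density at distance $k$ from the front is $\frac12-\frac1{2k}-\frac{\ln k}{k^2}+O(k^{-2})$, and the excess of vacant sites is $\ln k$ plus a constant plus a vanishing correction. This proves the logarithmic law predicted by Antal, ben-Avraham, Ben-Naim, and Krapivsky, and shows that their quasi-static approximation misses the next term by a factor of two. Second, the front relaxes exponentially fast, and its fluctuations converge to Brownian motion with a strictly positive diffusion coefficient. Third, the number of random edge pivots on the $L$-dimensional Klee-Minty cube has mean $L^2/(4v)-L\ln L/(2v)+O(L)$, where $v$ is the front velocity, and Gaussian fluctuations of order $L^{3/2}$.
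\end{abstract}
\maketitle

\section{Introduction}

Klee-Minty cubes \cite{km} are the classic hard instances for the simplex algorithm. On these cubes the random edge rule has a simple description. A vertex is a string of $L$ bits, and a pivot picks a 1 bit uniformly and complements it together with all later bits. G\"artner, Henk, and Ziegler \cite{ghz} showed that the mean number of pivots from a random vertex is quadratic up to a logarithm. Balogh and Pemantle \cite{bp} removed the logarithm by studying an infinite string in continuous time. They confined the lower and upper speeds of the leftmost 1 bit between $1.646$ and $2.92$, and the mean number of pivots between $0.086L^2$ and $0.152L^2$.

Antal, ben-Avraham, Ben-Naim, and Krapivsky \cite{abbk} treated the leftmost 1 bit as a nonequilibrium front. Their main analytic result is that the density at distance $k$ from the front is $\rho_k\simeq\frac12-\frac1{2k}$, so that the excess of vacant sites, $\Delta_k=\sum_{j=0}^{k-1}(1-2\rho_j)$, grows as $\ln k$. The derivation uses a quasi-static approximation that discards correlations and front motion. Their simulations also indicate exponentially rare strings of occupied sites and a diffusing front, with velocity $v\approx1.7624$ and diffusion coefficient $D\approx2.856$.

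Here we control the correlations and the front motion without approximation, and prove the following.
\begin{enumerate}
\item {\em Depletion.} There are constants $\Delta_*$ and $C$ such that the stationary profile obeys
\begin{align}
\rho_k&=\frac12-\frac1{2k}-\frac{2\ln k+\Delta_*+\gamma_E-1}{2k^2}+O\!\left(\frac{\ln^Ck}{k^{5/2}}\right),\label{rho}\\
\Delta_k&=\ln k+\Delta_*-\frac{2\ln k+\Delta_*+\gamma_E+3/2}{k}+O\!\left(\frac{\ln^Ck}{k^{3/2}}\right),\label{Delta}
\end{align}
where $\gamma_E$ is Euler's constant. Pinned fronts obey the same expansions with their own $\Delta_*$.
\item {\em Diffusion.} Seen from the front, the system relaxes exponentially fast, and the front jumps have exponential tails. The front position $X_t$ satisfies
\begin{equation}\label{clt}
\left(\frac{X_{ut}-vut}{\sqrt{2Dt}}\right)_{u\ge0}\Longrightarrow\ \text{standard Brownian motion},\qquad 0<D<\infty,
\end{equation}
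as $t\to\infty$, and its variance is asymptotic to $2Dt$.
\item {\em Running time.} The number $R_L$ of pivots from a uniformly random vertex satisfies
\begin{equation}\label{pivots}
\av{R_L}=\frac{L^2}{4v}-\frac{L\ln L}{2v}+O(L),\qquad
\frac{R_L-\av{R_L}}{L^{3/2}}\Longrightarrow\mathcal N\!\left(0,\frac{D}{6v^3}\right).
\end{equation}
\end{enumerate}

That rapid flips from the left should randomize distant sites was argued heuristically in \cite{bp,abbk}. Our main tool is a quantitative form of this idea, obtained by revealing the history one site at a time. The route from relaxation behind a front to a central limit theorem follows work on the East model \cite{blondel,glm}. That model is local and reversible, so its estimates do not carry over. We also use the weak Harris method of Hairer, Mattingly, and Scheutzow \cite{hms} and Gordin's martingale approximation \cite{gordin}.

Section II treats propagating fronts, section III pinned fronts, and section IV the simplex algorithm. We conclude in section V. Four technical estimates are proved in the appendices.

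\section{Propagating Fronts}

Each site $i\ge1$ is occupied, $\sigma_i=1$, or vacant, $\sigma_i=0$, and carries an independent Poisson clock of unit rate. Sites $i\le0$ are vacant. When the clock of an occupied site $j$ rings, $\sigma_i\to1-\sigma_i$ for all $i\ge j$. The first $x$ sites form a finite Markov chain for every $x$, and $\cL$ denotes the generator.

The front $X_t$ is the leftmost occupied site, $\xi_t=X_t-X_0$ is its displacement, and $\omega=(\sigma_{X+k})_{k\ge0}$ is the configuration seen from it. At unit rate the front jumps by $n$, the length of the leading string of occupied sites. In the natural initial condition, $X_0=1$ and the sites to the right are independent fair bits.

We use the spins $s_i=1-2\sigma_i$ and $\hat s_k=s_{X+k}$, and the bond variables $\epsilon_i=s_{i-1}s_i$. Site $i$ holds a {\em wall} if $\epsilon_i=-1$. A ring at $j$, whether or not $j$ is occupied, acts as
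\begin{equation}\label{rule}
\epsilon_j\to s_{j-1}
\end{equation}
and changes no other bond. Brackets denote averages and $\|f\|_p=\av{|f|^p}^{1/p}$. The positive constants $c$ and $C$ may change from line to line. We write $f\lesssim g$ or $f=\tO(g)$ when $|f|\le Cg\ln^Ck$.

\subsection{Walls and Strings}

The front can move fast only through regions with few walls. Let $N_x$ and $M_x$ be the numbers of walls and of occupied sites up to and including $x$. We measure the shortage of walls by
\begin{equation}\label{V}
u_x=\frac{z^{N_x}}{\sqrt{M_x+1}},\qquad U=(e^\gamma-1)\sum_{x\in\mathbb Z}e^{\gamma x}u_x,\qquad V=e^{-\gamma X}U,
\end{equation}
with $z=1/12$. The function $V$ depends only on $\omega$. The sites $x<X$ contribute exactly one to it. Since $u_x$ is nonincreasing in $x$,
\begin{equation}\label{Ulow}
U\ge e^{\gamma x}u_x\qquad\text{for all }x.
\end{equation}
Appendix A shows that for every sufficiently small $\gamma>0$, every initial configuration, and $0\le\alpha\le\gamma$,
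\begin{equation}\label{lyap}
\av{e^{\gamma\xi_t}V_t}\le e^{t/8}V_0,\qquad
\av{e^{\alpha\xi_t}V_t}\le e^{-t/8}V_0+2\,(e^{t/8}V_0)^{\alpha/\gamma}.
\end{equation}
We fix $\gamma$ small enough that also $13e^\gamma<24$. Then $\av{V_0}<\infty$ for the natural initial condition. This is the only property of the initial condition used in this section. By \eqref{lyap}, $\av{V_t}\le\av{V_0}+2$ at all times.

Taking $x=X+n-1$ in \eqref{Ulow} gives
\begin{equation}\label{nV}
e^{\gamma n/2}\le CV.
\end{equation}
Next, define the block magnetizations $\delta_{jx}=(s_{j+1}+\dots+s_x)/(x-j)$, and put $c_0=\gamma/10$. Each spin value occurs at least $(N_x-1)/2$ times in $[1,x]$. Hence $|\delta_{0x}|>1-c_0$ forces $N_x<c_0x+1$, and then $U\ge ce^{\gamma x/2}$ by \eqref{Ulow}. For $X_0=1$, Markov's inequality gives
\begin{equation}\label{walls}
\Prob\big(|\delta_{0x}(t)|>1-c_0\big)\le C\av{V_0}\,e^{t/8-\gamma x/2}.
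\end{equation}

\subsection{Randomization and Relaxation}

Let $\cG_x$ be generated by the initial state and the entire history of the clocks $1,\dots,x$. If we restart the process at some time, the past is included in $\cG_0$. Conditioning on the last ring at $x$, we find from \eqref{rule} that the bias of a bond is
\begin{equation}\label{a}
a_x(t)\equiv\av{\epsilon_x(t)\,|\,\cG_{x-1}}=e^{-t}\epsilon_x(0)+\int_0^te^{-(t-u)}s_{x-1}(u)\,du.
\end{equation}
At fixed $t$, the variables $s_x-s_{x-1}a_x$ are bounded martingale differences in $x$. Burkholder's inequality \cite{burk} bounds the $L^p$ norm of a martingale by $C_p$ times that of the square root of its quadratic variation. For $p\ge2$ it gives
\begin{equation}\label{mag}
\|\delta_{jx}(t)\|_p\le\frac1{x-j}\sum_{y=j+1}^x\|a_y(t)\|_p+\frac{C_p}{\sqrt{x-j}}.
\end{equation}
Conversely, the bias is controlled by the {\em squares} of the magnetizations. This feedback, worked out in Appendix B, turns the weak bound \eqref{walls} into a strong one. There is $\beta>0$ such that, if $X_0=1$, $T\ge1$, and $\av{V_0}\le e^T$, then
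\begin{equation}\label{bias}
\|a_x(t)\|_p\le C_p\left[\sqrt{T/x}\,\ln(2x)+e^{-\beta t}\right]\qquad(x\ge1,\ t\le T,\ p\ge2).
\end{equation}

Distant bonds thus become nearly fair coins, whatever happens to their left. This lets us couple two systems so that the region where they agree outruns the front. Let $\kappa$ be the number of leading sites on which $\omega$ and $\omega'$ agree. In Appendix D we construct a number $\alpha\in(0,\gamma/16]$, a function $\Lambda(\omega,\omega')$, and a coupling such that
\begin{gather}
c\,e^{-\alpha\kappa/2}\sqrt{V+V'}\le\Lambda\le C\min\left\{\sqrt{V+V'},\ e^{-\alpha\kappa/2}(V+V')\right\},\label{Lam}\\
\av{\Lambda_t}\le Ce^{-ct}\Lambda_0.\label{mix}
\end{gather}
In this coupling, $\xi_t-\xi_t'$ is almost surely eventually constant along the multiples of a fixed time step.

The function $e^{-\alpha\kappa/2}$ is a complete metric for the product topology. Applying \eqref{mix} to the process and to a time-shifted copy shows that the laws of $\omega_t$ form a Cauchy family in the corresponding Wasserstein distance. Their limit $\pi$ does not depend on the initial state, and $\av V_\pi\le2$ by \eqref{lyap} and lower semicontinuity. The front stays finite, so the evolution is continuous in the initial state on $\{V<\infty\}$, and hence $\pi$ is stationary. By \eqref{nV}, the stationary probability that the first $n$ sites are all occupied is exponentially small,
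\begin{equation}\label{strings}
S_n\le Ce^{-\gamma n/2}.
\end{equation}

\subsection{Front Profile and Depletion}

Let $b_k=\av{\hat s_k}_\pi=1-2\rho_k$ and $c_{jk}=\av{\hat s_j\hat s_k}_\pi$. Site $l$ flips at rate $(1-\hat s_l)/2$, and a front jump replaces $\hat s_k$ by $-\hat s_{k+n}$. Stationarity therefore gives the exact relations, for $1\le j<k$,
\begin{align}
(k+1)b_k+\av{\hat s_{k+n}}&=1+\sum_{j=1}^{k-1}c_{jk},\label{one}\\
(k-j)c_{jk}&=b_j+\sum_{j<i<k}\av{\hat s_j\hat s_i\hat s_k}+\av{\hat s_{j+n}\hat s_{k+n}}-c_{jk}.\label{two}
\end{align}
Appendix C closes this hierarchy with the following bounds. They hold at time $T_k=\lceil\ln^2k\rceil^2$, uniformly over initial laws with bounded $\av{V_0}$, and in particular in the stationary state:
\begin{subequations}\label{cor}
\begin{align}
\big|\av{Y(\hat s_k-1/k)}\big|+\big|\av{\hat s_{k+n}}-1/k\big|&\lesssim k^{-2},\label{cora}\\
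\sum_{1\le j<k}\Big(|\av{\hat s_j\hat s_k}|+|\av{\hat s_{j+n}\hat s_{k+n}}|\Big)&\lesssim k^{-1},\label{corb}\\
\sum_{1\le j<k/2}\ \sum_{j<i<k}\frac{|\av{\hat s_j\hat s_i\hat s_k}|}{k-j}&\lesssim k^{-3/2},\label{corc}\\
\sum_{k/2\le j<k}\left|\av{\hat s_j\hat s_k}-\frac1{j(k-j)}\right|&\lesssim k^{-3/2}.\label{cord}
\end{align}
\end{subequations}
Here $Y$ is any variable with $|Y|\le1$ that is determined by $\cG_0$ and the final front position.

By \eqref{cora}, $b_j=1/j+O(j^{-2}\ln^Cj)$, so $B=\sum_{j\ge1}(b_j-1/j)$ converges. Since $b_0=-1$, the difference $\Delta_k-\ln k$ tends to
\begin{equation}
\Delta_*=B+\gamma_E-1.
\end{equation}
To go further we sum the pair correlations. For $j<k/2$ we use \eqref{two}, \eqref{corb}, and \eqref{corc}, and for $j\ge k/2$ we use \eqref{cord}. The result is
\begin{equation}\label{sumc}
\sum_{j=1}^{k-1}c_{jk}=\sum_{j=1}^{k-1}\frac1{j(k-j)}+\sum_{1\le j<k/2}\frac{b_j-1/j}{k-j}+\tO(k^{-3/2})
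=\frac{2\ln k+2\gamma_E+B}{k}+\tO(k^{-3/2}).
\end{equation}
The left side of \eqref{one} is $kb_k+2/k+\tO(k^{-2})$, and hence
\begin{equation}
b_k=\frac1k+\frac{2\ln k+\Delta_*+\gamma_E-1}{k^2}+\tO(k^{-5/2}).
\end{equation}
This is \eqref{rho}. Substituting it into $\Delta_k=B-1+\sum_{j=1}^{k-1}1/j-\sum_{j\ge k}(b_j-1/j)$ gives \eqref{Delta}.

The quasi-static recursion of \cite{abbk} reads $b_k=1/(k+1-\Delta_k)$. It yields $b_k=k^{-1}+k^{-2}\ln k+O(k^{-2})$, with only half of the true logarithmic term. Equation \eqref{sumc} shows why. The sum of $1/[j(k-j)]$ picks up one logarithm from small $j$ and another from small $k-j$, and factorizing the correlations loses the second.

\subsection{Front Propagation and Diffusion}

Put $v=\av n_\pi$. If two configurations have $n>n'$, then $\kappa<n$, and \eqref{nV} and \eqref{Lam} give $n-n'\le C\Lambda$. Therefore, starting from $\omega$,
\begin{equation}
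|\av{n_t}-v|\le C\min\left\{e^{-ct}\sqrt{V(\omega)},\ 1+\ln V(\omega)\right\}.
\end{equation}
The first bound follows from \eqref{mix}, and the second from \eqref{nV} and Jensen's inequality. The function $\chi(\omega)=\int_0^\infty(\av{n_t}-v)\,dt$ is thus well defined, with
\begin{equation}\label{chi}
|\chi|\le C(1+\ln V)^2,\qquad|\chi(\omega)-\chi(\omega')|\le C\Lambda(\omega,\omega').
\end{equation}
Both $\xi_t-\int_0^tn_u\,du$ and $\chi(\omega_t)-\chi(\omega_0)+\int_0^t(n_u-v)\,du$ are martingales, and so is their sum,
\begin{equation}\label{Z}
Z_t=\xi_t-vt+\chi(\omega_t)-\chi(\omega_0).
\end{equation}
By \eqref{lyap} and \eqref{chi}, every moment of $\chi(\omega_t)$ and of the increments of $Z$ over at most unit time is bounded uniformly in $t$. Consequently
\begin{equation}\label{mom}
\av{\xi_t}=vt+O(1),\qquad\|\xi_t-vt\|_p\le C_p\sqrt{1+t}.
\end{equation}

Under $\pi$, the increments of $Z$ are stationary and orthogonal, so $\av{Z_t^2}_\pi=2Dt$ for some finite $D$. To see that $D>0$, take a short time $h$ and set $J=\lceil h^{-1/2}\rceil$. With probability $e^{-Jh}\to1$, none of the first $J$ clocks rings before time $h$. With probability at least $1/2$, we have $V_0+V_h\le8$. When both events occur, $\xi_h=0$, and \eqref{Lam} and \eqref{chi} give $Z_h=-vh+O(e^{-\alpha J/2})$. This is nonzero for small $h$, so $D>0$.

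The stationary process is ergodic, because $\pi$ is the only stationary law on $\{V<\infty\}$. A square-integrable martingale with stationary ergodic increments converges to Brownian motion under diffusive scaling \cite{bill}. At integer times $\chi(\omega_t)=o(\sqrt t)$ almost surely, by the Borel-Cantelli lemma, and $\xi_t$ is monotone in between. This proves \eqref{clt} under $\pi$. The coupling transfers it to every initial law with $\av{V_0}<\infty$. By \eqref{mom} the second moments converge too, so the variance of $\xi_t$ is asymptotic to $2Dt$.

We can now identify the scaling function $\Phi$ introduced in \cite{abbk} for the density at a fixed site. Write
\[
2\av{\sigma_x(t)}=\Prob(X_t\le x)-\sum_{0\le k<x}\av{\hat s_k\mathbf 1\{X_t=x-k\}},
\]
with $x=O(t)$. Restarting at time $t-T_k$ and using \eqref{cora}, we see that the terms with $k\ge k_1$ total $O(k_1^{-1/2})$. The first $k_1$ terms vanish as $t\to\infty$ by \eqref{clt}. Hence
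\begin{equation}
\av{\sigma_x(t)}\to\Phi(\zeta)=\tfrac14\,\mathrm{erfc}(-\zeta/2)\qquad\text{when}\quad\frac{x-vt}{\sqrt{Dt}}\to\zeta.
\end{equation}

\section{Pinned Fronts}

In the pinned process of \cite{abbk}, the origin stays occupied and its clock flips all sites $i\ge1$. Every finite segment can reach the empty state, so the stationary law is unique. We define $N_x$, $M_x$, and $U$ from the sites $i\ge1$, as if the origin were vacant.

A ring at the origin changes $N_x$ by one and sends $M_x$ to $x-M_x$. It therefore multiplies $u_x$ by at most $12\sqrt{(M_x+1)/(x-M_x+1)}$. For large $x$, this factor is below $1/2$ if $M_x\le10^{-4}x$, and below $M_x/8$ otherwise. Thus, for large $x$, the drift bound \eqref{drift} of Appendix A holds with $-u_x/2$ as its first term. Summing as in that appendix gives $\cL U\le-3U/8+C$. The stationary average of $U$ is finite, and \eqref{walls} holds with right side $Ce^{-\gamma x/2}$.

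Now include the clock of the origin in $\cG_0$. Formula \eqref{a} is unchanged for $x\ge2$, and for $x=1$ we need only $|a_1|\le1$. In Appendix B, the origin adds one clock and a term $-2s_x/x$ to $\cL g_x$, which is within the error allowed there. In Appendix C it is one more source of flips from the left. So \eqref{bias} and \eqref{cor} hold, with $\hat s_k=s_k$ and $n$ replaced by zero. The same replacement turns \eqref{one} and \eqref{two} into the exact equations for pinned fronts. The derivation of \eqref{rho} and \eqref{Delta} then applies as it stands.

\section{The Simplex Algorithm}

Start with fair bits at all sites $i\ge1$. The number of pivots $R_L$ is the total number of flips at sites $1,\dots,L$. In this section, $\lesssim$ hides powers of $\ln L$. The flip rate is
\begin{equation}
M_L(t)=\frac{k_t-\cE_t}2,\qquad k_t=(L+1-X_t)_+,\qquad\cE_t=\sum_{0\le k<k_t}\hat s_k(t).
\end{equation}
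The difference $R_L-\int_0^\infty M_L\,dt$ has mean zero and variance $\av{R_L}$. The front advances at least as fast as a unit Poisson process. Hence $v\ge1$, times $t>2L$ contribute an exponentially small amount, and $\av{R_L}=O(L^2)$. It remains to integrate $k_t$ and $\cE_t$ over $[0,2L]$.

Put $\eta_t=X_t-1-vt$ and $\lambda=L-vt$, so that $k_t=(\lambda-\eta_t)_+$. This differs from $(\lambda-\eta_t)\mathbf 1\{\lambda>0\}$ by at most $|\eta_t|\mathbf 1\{|\eta_t|\ge|\lambda|\}$. By \eqref{mom}, the average of this error is at most $C\min(\sqrt L,L^2/|\lambda|^3)$. Thus
\begin{equation}\label{intk}
\int_0^{2L}k_t\,dt=\frac{L^2}{2v}-\int_0^{L/v}\eta_t\,dt+O(L),
\end{equation}
with the error measured in $\|\cdot\|_1$.

For the excess $\cE_t$, let $T=T_L$. Restarting at time $(t-T)_+$ and using the martingale decomposition behind \eqref{mag}, together with \eqref{lyap} and \eqref{bias}, gives
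\begin{equation}\label{E2}
\|\cE_t\|_2\le\tO(\sqrt L)+CLe^{-\beta\min(t,T)}.
\end{equation}
In particular, times $t\le2T$ contribute $O(L)$. For $t\ge T$, let $Y$ be determined by the history up to $t-T$, with $|Y|\le1$. Apply \eqref{cora} to $Y\mathbf 1\{k<k_t\}$, restarting at $t-T_k$ for each $k$. The errors are summable in $k$, so
\begin{equation}\label{E1}
\big|\av{Y\,[\cE_t-\ln(1+k_t)]}\big|\le C.
\end{equation}
When $|\lambda|\ge L^{3/4}$, the probability that $|\eta_t|>|\lambda|/2$ is $O(1/L)$, and hence $\av{\ln(1+k_t)}=\ln(1+\lambda_+)+O(1)$. The other times contribute $O(L^{3/4}\ln L)$. Taking $Y=1$, we get
\begin{equation}
\int_0^{2L}\av{\cE_t}\,dt=\frac{L\ln L}v+O(L).
\end{equation}
With \eqref{intk} and $\av{\eta_t}=O(1)$, this proves the first part of \eqref{pivots}. The $L\ln L$ term is exactly the saving due to the depletion zone.

For the fluctuations, cut $[2T,2L]$ into blocks of length $T$, the last possibly shorter. Let $I_i$ be the integral of $\cE_t$ over block $i$, and let $\bar I_i$ be its conditional average given the history up to time $T$ before that block begins. By \eqref{E1}, $\|\bar I_i\|_1\lesssim1$. The differences $I_i-\bar I_i$ with $i$ of a given parity are orthogonal, and $\|I_i-\bar I_i\|_2\lesssim\sqrt L$ by \eqref{E2}. Therefore $\|\int\cE_t\,dt\|_1\lesssim L$, and in $\|\cdot\|_1$,
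\begin{equation}
R_L=\frac{L^2}{4v}-\frac12\int_0^{L/v}\eta_t\,dt+\tO(L).
\end{equation}
By \eqref{clt}, the middle term is asymptotically Gaussian with variance $\frac14\cdot2D\cdot\frac13(L/v)^3=DL^3/(6v^3)$. This completes the proof of \eqref{pivots}.

\section{Conclusions}

We proved the logarithmic depletion law and found its corrections, for both propagating and pinned fronts. Correlations do not affect the leading tail, but they double the next term. We also proved that the front relaxes exponentially fast and diffuses with a positive coefficient. Both phenomena show up in the simplex algorithm: depletion sets the second term of the mean running time, and front diffusion sets its fluctuations.

Our method gives no closed forms for $v$, $D$, or $\Delta_*$, and its exponential rates are far from optimal. In particular, \eqref{strings} does not determine the decay constant of the string probability, which was measured in \cite{abbk} to be about $0.745$. Whether that constant is the same for pinned and propagating fronts is not settled here.

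\appendix

\section{Drift of the wall function}

Fix $x\ge X$, write $M=M_x$ and $N=N_x$, and let $K=10^4$. Every configuration has $M\ge N/2$. A flip at an occupied site $j\le x$ removes a wall if $j$ holds one, and creates a wall otherwise. If $M'$ is the new value of $M$, the flip multiplies $u_x$ by $z^{-1}\sqrt{(M+1)/(M'+1)}$ or by $z\sqrt{(M+1)/(M'+1)}$, respectively. The ratio $\cL u_x/u_x$ is the sum of these factors minus $M$.

If $j$ is the $i$th occupied site, then $M'+1\ge i$. The creation factors therefore total at most $2z\sqrt{M(M+1)}\le M/4$.

For a removal, $M'+1\ge N/2$, so each factor is at most $24\sqrt{M/N}$. If $M\ge KN$, the removals total at most $24\sqrt{MN}\le M/4$. Suppose instead that $M<KN$. A removal with $x-j\ge K^2N$ has $M'\ge x-j-M\ge(K-1)M$. Its factor is below $1/4$, so these removals total at most $M/4$. The other removals total at most $2400\nu$, where $\nu$ is the number of walls in $(x-K^2N,x]$. This is below $M/4$ unless $\nu>N/(2K)$, in which case we call $x$ {\em crowded}. In all cases,
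\begin{equation}\label{drift}
\cL u_x\le-\tfrac14M_xu_x+2400\,N_xu_x\mathbf 1\{x\text{ is crowded}\}.
\end{equation}

For crowded $x$ and $y=x-K^2N$ we have $u_x\le z^{N/(2K)}u_y$. By \eqref{Ulow} at $y$, it follows that $e^{\gamma x}u_x\le q^NU$ with $q=z^{1/(2K)}e^{\gamma K^2}$. There are at most $K^2N$ crowded sites with $N_x=N$, since they lie less than that distance to the right of the $N$th wall. The crowded terms thus add at most
\[
2400K^2(e^\gamma-1)\,U\sum_{N\ge1}N^2q^N
\]
to $\cL U$. This is below $U/8$ for all small $\gamma$. Since $M_x\ge1$ for $x\ge X$, we obtain
\begin{equation}
\cL U\le-\tfrac14(U-e^{\gamma X})+\tfrac18U=-\tfrac18U+\tfrac14e^{\gamma X}\le\tfrac18U.
\end{equation}
This gives the first bound in \eqref{lyap}. As $X$ only increases, we also have
\[
\cL(e^{\alpha X}V)\le e^{-(\gamma-\alpha)X}\cL U\le e^{\alpha X}\left(-\tfrac18V+\tfrac14\right).
\]
Integrating, with $\av{e^{\alpha\xi_t}}\le(e^{t/8}V_0)^{\alpha/\gamma}$ from Jensen's inequality, gives the second bound.

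To justify the infinite sum, restrict it to $x\le x_1$ and replace $X$ by $\min(X,x_1+1)$. All inequalities persist, because site $x$ was compared only with sites to its left. They now concern a finite chain, and Fatou's lemma lets $x_1\to\infty$. This also shows that the front stays finite when $V_0<\infty$.

\section{Decay of the bias}

The generator gives $\cL s_x=-xs_x+1+\sum_{j=1}^{x-1}s_js_x$ and $\cL(s_js_x)=(x-j)(\delta_{jx}-1)s_js_x$. Therefore
\begin{equation}
g_x=\frac1x\Big(s_x+\sum_{j=1}^{x-1}\frac{s_js_x}{x-j}\Big)\qquad\text{obeys}\qquad
\cL g_x+s_x=\frac1x\Big(1+s_x\sum_{j=1}^{x-1}s_j\delta_{jx}\Big).
\end{equation}
Put $q_i=(s_{x-i+1}+\dots+s_x)^2\le i^2$. Then $s_{x-i}\delta_{x-i,x}=(q_{i+1}-q_i-1)/(2i)$. For $x\ge2$, summation by parts gives
\[
\sum_{j=1}^{x-1}s_j\delta_{jx}=\frac{q_x}{2(x-1)}+\sum_{i=2}^{x-1}\frac{q_i}{2i(i-1)}+O(\ln x).
\]
Hence, for all $x\ge1$,
\begin{equation}
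|\cL g_x+s_x|\le F_x+\frac{C\ln(2x)}x,\qquad F_x=\frac12\delta_{0x}^2+\frac1{2x}\sum_{j=1}^{x-1}\delta_{jx}^2.
\end{equation}

Apply Dynkin's formula to $e^{-(t-u)}g_x(u)$ on $0\le u\le t$. The function $g_x$ is $O(x^{-1}\ln(2x))$, and it jumps only when one of $x$ clocks rings. By Burkholder's inequality, the martingale term has $L^p$ norm at most $C_px^{-1/2}\ln(2x)$. So does $\int_0^te^{-(t-u)}\cL g_x\,du$. With \eqref{a}, this yields
\begin{equation}\label{loop}
\|a_{x+1}(t)\|_p\le e^{-t}+\int_0^te^{-(t-u)}\|F_x(u)\|_p\,du+\frac{C_p\ln(2x)}{\sqrt x}.
\end{equation}

We first obtain a small power of decay. Choose $\beta\le1/4$ to be a power of $1/2$ so small that $(1-c_0/2)2^\beta/(1-\beta)\le1-c_0/4$. We claim that, for $t\le T$,
\begin{equation}\label{weak}
\|a_x(t)\|_p\le B_p\,f_x(t),\qquad f_x(t)=(T/x)^\beta+e^{-\beta t}.
\end{equation}
For $x\le5T/\gamma+1$ this follows from $|a_x|\le1$ when $B_p$ is large. Suppose that it holds up to some $x\ge5T/\gamma$. In $F_x$, use
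\[
\delta_{jx}^2\le|\delta_{jx}|,\qquad\delta_{0x}^2\le(1-c_0)|\delta_{0x}|+\mathbf 1\{|\delta_{0x}|>1-c_0\}.
\]
By \eqref{walls}, the indicator has norm at most $Ce^{-\gamma x/(4p)}$. The mean of $y^{-\beta}$ over $j<y\le x$ is at most $x^{-\beta}/(1-\beta)$, and $\int_0^te^{-(t-u)}e^{-\beta u}du\le e^{-\beta t}/(1-\beta)$. Thus \eqref{mag} and \eqref{loop} give
\[
\|a_{x+1}(t)\|_p\le\left[(1-c_0/4)B_p+C_p\right]f_{x+1}(t),
\]
with $C_p$ independent of $B_p$. The induction closes for large $B_p$.

Now suppose that $\|a_x(t)\|_p\le C_p[(T/x)^b+e^{-\beta t}]$ for all $p$, with $b\le1/4$. Using \eqref{mag} with exponent $2p$, we find
\[
\|\delta_{jx}^2\|_p\le C_p\left[(T/x)^{2b}+e^{-\beta t}+(x-j)^{-1}\right].
\]
If $2b\le1/4$, then \eqref{loop} returns the hypothesis with $2b$ in place of $b$. Starting from \eqref{weak}, we reach $b=1/4$ in finitely many steps. One more step gives \eqref{bias}.

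\section{Correlation estimates}

Let $k$ be large, and put $\ell=\lceil\ln^2k\rceil$, $T=T_k=\ell^2$, and $m=\ell^3$. We omit errors that are smaller than every power of $k$. By \eqref{lyap} and \eqref{nV}, the event $X_T+n_T>m$ has such a probability. We condition on $\cG=\cG_m$ and relabel the sites $m+1,m+2,\dots$ as $1,2,\dots$. For $x\le2k$ and $T/4\le t\le T$, the bound \eqref{bias} reads $\|a_x(t)\|_p\lesssim x^{-1/2}$.

Below, $A\subset[1,2k]$ ranges over sets of bounded size, and the constants depend on that bound. We write $s_A=\prod_{i\in A}s_i$ and $y_A(t)=\av{s_A(t)\,|\,\cG}$.

\subsection{Two basic inequalities}

Consider $\Pi=\sum_Ac_Aw_As_A(t)$, with deterministic $c_A$ and $\cG$-measurable $|w_A|\le1$. Then $\|\Pi\|_p\lesssim(\sum c_A^2)^{1/2}$ for each $p\ge2$. Indeed, group the terms by their largest site, $\Pi=c_\emptyset w_\emptyset+\sum_xs_x\Pi_x$. Splitting $s_x$ into a martingale difference and $s_{x-1}a_x$ gives
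\[
\|\Pi\|_p\le|c_\emptyset|+\Big[C_p+\Big(\sum_x\|a_x\|_{2p}^2\Big)^{1/2}\Big]\Big(\sum_x\|\Pi_x\|_{2p}^2\Big)^{1/2}.
\]
The square bracket is $\tO(1)$, and the claim follows by induction on the degree.

Take $w_A=\mathrm{sign}\,y_A(t)$ and restrict to sets with $\max A=x$. Then
\[
\sum_Ac_A\av{|y_A|}=\av{s_{x-1}a_x\Pi_x}\lesssim x^{-1/2}\Big(\sum_Ac_A^2\Big)^{1/2}.
\]
By duality, $e_A(t)=\av{|y_A(t)|}$ obeys
\begin{equation}\label{l2}
\sum_{\max A=x}e_A^2\lesssim\frac1x.
\end{equation}

Let $A^*$ be the set of $l\ge1$ for which $|A\cap[l,\infty)|$ is odd, and put $r_A=|A^*|$. These are the sites whose flips reverse $s_A$. Write $A\triangle l$ for $A$ with the membership of $l$ reversed. Between flips of the conditioned sites,
\begin{equation}\label{ode}
\frac{dy_A}{dt}=-r_Ay_A+\sum_{l\in A^*}y_{A\triangle l},
\end{equation}
and each such flip multiplies $y_A$ by $(-1)^{|A|}$. For $A\ne\emptyset$, integrate \eqref{ode} over the last $\ell$ units of time. The initial term is at most $e^{-\ell}$ and is omitted. Define
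\[
e_A^{(0)}=e_A,\qquad e_A^{(q+1)}(t)=\int_0^\ell\min(2k,1/u)\,e_A^{(q)}(t-u)\,du.
\]
Since $r_Ae^{-r_Au}\le\min(2k,1/u)$, we obtain
\begin{equation}\label{rec}
r_A\,e_A^{(q)}\le\sum_{l\in A^*}e^{(q+1)}_{A\triangle l}.
\end{equation}
The kernel has mass $\tO(1)$. By Minkowski's inequality, \eqref{l2} holds at every fixed level $q$ for $T/2\le t\le T$. Each estimate in the next subsection is derived, for all fixed $q$ and these $t$, from earlier ones at level $q$ or $q+1$. We therefore drop the superscript.

\subsection{One, two, and three sites}

The set $(A\triangle l)^*$ agrees with $A^*$ above $l$ and is its complement in $[1,l]$. Thus $r_{A\triangle l}$ is at least the number of elements of $A^*$ above $l$, and also at least the number of non-elements in $[1,l]$. Comparison with the harmonic series gives
\begin{equation}\label{harm}
\sum_{1\le l<\max A}\frac1{r_{A\triangle l}}\lesssim1.
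\end{equation}

We first strengthen \eqref{l2} to
\begin{equation}\label{rl2}
\sum_{\max A=x}r_Ae_A^2\lesssim\frac1x.
\end{equation}
By \eqref{rec} and the Cauchy-Schwarz inequality,
\[
r_Ae_A^2\lesssim\sum_{l\in A^*\setminus A}e_{A\cup l}^2+\frac1{r_A}\sum_{l\in A}e_{A\setminus l}^2.
\]
Sum over $A$. Each set $A\cup l$ has maximum $x$ and arises a bounded number of times, so \eqref{l2} bounds the first term. Deletions with $l<x$ are bounded by \eqref{l2} and by \eqref{harm} applied to $A\setminus l$. Deleting $x$ leaves either the empty set, with $r_A=x$, or a set with maximum $x'$, with $r_A\ge x-x'$. These terms contribute $\lesssim1/x+\sum_{x'<x}1/[x'(x-x')]\lesssim1/x$. This proves \eqref{rl2}.

Define
\[
P_x=\sum_{j<x}e_{jx},\qquad Q_x=\sum_{j<i<x}\frac{e_{jix}}{x-j}.
\]
Since $r_{jx}=x-j$, the Cauchy-Schwarz inequality and \eqref{rl2} give $P_x\lesssim x^{-1/2}$. Then \eqref{rec} gives $e_x\lesssim(1+P_x)/x\lesssim1/x$.

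For $A=\{j,i,x\}$ we have $A^*=[1,j]\cup(i,x]$. By \eqref{rec},
\[
Q_x\lesssim\sum_{j<i<x}\mu_{ji}\Big(e_{ix}+e_{ji}+\sum_{l\in A^*\setminus A}e_{A\cup l}\Big),\qquad
\mu_{ji}=\frac1{(x-j)(j+x-i)}\le\frac1x\Big(\frac1{x-j}+\frac1{j+x-i}\Big).
\]
The weights obey $\sum_j\mu_{ji}\lesssim1/x$, $\mu_{ji}\le2/[x(x-i)]$, and $\sum_{j,i}\mu_{ji}^2\lesssim x^{-2}$. So the first term is $\lesssim P_x/x$, and the second is $\lesssim\sum_iP_i/[x(x-i)]$. By the Cauchy-Schwarz inequality, \eqref{harm}, and \eqref{rl2}, the third is $\lesssim x^{-1/2}(\sum\mu_{ji}^2)^{1/2}$. All three are $\tO(x^{-3/2})$. Using \eqref{rec} once more for pairs, we conclude that
\begin{equation}\label{PQ}
e_x\lesssim\frac1x,\qquad Q_x\lesssim x^{-3/2},\qquad P_x\lesssim\sum_{j<x}\frac{e_j}{x-j}+Q_x\lesssim\frac1x.
\end{equation}

We now keep the leading terms of \eqref{ode}. For one site,
\[
y_x(t)=\int_0^\ell e^{-xu}\,\varsigma(u)\Big[1+\sum_{j<x}y_{jx}(t-u)\Big]du,
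\]
where $\varsigma(u)=\pm1$ records the parity of the number of conditioned flips in $[t-u,t]$. Since $\Prob(\varsigma(u)=-1)\le mu$, we get
\begin{equation}\label{y1}
\av{|y_x(t)-1/x|}\lesssim k^{-2}\qquad(k/4\le x\le2k,\ \ 3T/4\le t\le T).
\end{equation}
For two sites there is no sign, and $y_{jx}(T)=\int_0^\ell e^{-(x-j)u}\,[y_j+\sum_{j<i<x}y_{jix}](T-u)\,du$. Hence
\begin{equation}\label{y2}
\sum_{k/4\le j<x}\Big\langle\Big|y_{jx}(T)-\frac1{j(x-j)}\Big|\Big\rangle\lesssim k^{-2}+Q_x\lesssim k^{-3/2}.
\end{equation}

\subsection{Return to the moving frame}

When $X_T+n_T\le m$ in the original labels, both $X_T$ and $n_T$ are determined by $\cG$, and they take $\tO(1)$ values. We may therefore bound each value separately and sum. For each value, the labels in \eqref{cor} differ from the present ones by at most $m$. For $x\ge k/4$, this changes $1/x$ by $\tO(k^{-2})$. Thus \eqref{y1} gives \eqref{cora}, and \eqref{y2} gives \eqref{cord}.

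The bounds \eqref{corb} and \eqref{corc} follow from \eqref{PQ}. Spins that lie on conditioned sites are $\cG$-measurable signs. With $k-m\le x\le k$, the terms containing them add at most $me_x\lesssim k^{-1}$ to \eqref{corb} and $(2/k)(mP_x+m^2e_x)\lesssim k^{-2}$ to \eqref{corc}.

\section{The coupling}

Let $W\le V$ be the function \eqref{V} with $\gamma/4$ in place of $\gamma$. The bounds \eqref{lyap} and \eqref{bias} apply to it as well. We choose a large time step $T\ge16/\gamma$ and then a large integer $k_0$, and we put
\[
\alpha=1/T,\qquad\varphi=e^{-\alpha\kappa}\big(\sqrt W+\sqrt{W'}\big),\qquad d=\min(1,e^{\alpha k_0}\varphi).
\]
Identical configurations have $d=0$ and use identical clocks. We describe one step of length $T$, with both fronts initially at site 1.

{\em Nearby configurations.} Suppose that $0<d<1$, so that $\kappa>k_0$. Both copies use the same first $\kappa$ clocks. These sites then agree throughout the step, and $\kappa_t\ge\kappa-\xi_t$ for the displacement of either copy. By \eqref{lyap}, for $t\le T$,
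\begin{equation}\label{W}
\av{e^{2\alpha\xi_t}W_t}\le e^{-t/8}W+2e^{1/\gamma}\sqrt W,
\end{equation}
and likewise for the other copy. In particular, $\av{\varphi_t}\le C\varphi$. If $\max(W,W')>e^T$, the right sides at $t=T$ are at most $Ce^{-T/8}\max(W,W')$. Hence $\av{\varphi_T}\le\varphi/2$ for large $T$.

If $\max(W,W')\le e^T$, consider the next $m=\lceil T^2\rceil$ bonds at time $T$. Reveal them one at a time, and match each as closely as possible to a fair coin. This shows that their law given $\cG_\kappa$ is, on average, within total variation distance $\frac12\sum_{\kappa<x\le\kappa+m}\av{|a_x(T)|}$ of the uniform law. By \eqref{bias}, the remaining clocks can be coupled so that these bonds agree in the two copies, except with probability
\[
p_0\le CT^2\left[\sqrt{T/k_0}\,\ln(2k_0)+e^{-\beta T}\right].
\]
When they agree, $\kappa_T\ge\kappa+m-\xi_T$. The Cauchy-Schwarz inequality and \eqref{W} give $\av{\varphi_T}\le C(e^{-T}+\sqrt{p_0})\,\varphi$, with $C$ independent of $T$ and $k_0$. For large $T$, and then large $k_0$, this is at most $\varphi/2$. Thus $\av{d_T}\le d/2$ whenever $d<1$.

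{\em Distant configurations.} Suppose that $d=1$. If $V+V'>16$, run the copies independently. Otherwise, run them independently until time $T-h$, with $h=1/6$. Then shift both fronts to site 1 and use common clocks. With a probability $p_J>0$ that depends only on $J$, the rings of the first $J$ clocks in this last interval are exactly
\[
2,3,\dots,J,\quad1,\quad J,J-1,\dots,3,
\]
in this order. The first group empties sites $2,\dots,J$, the ring at 1 fills them, and the last group makes them alternate. Both copies end with the front at 2 and walls at $2,\dots,J$, so $\kappa_T\ge J-1$.

Given this event, each wall beyond $J$ is untouched with probability $e^{-h}$, independently of the others. Let $N_x$ refer to time $T-h$. Since $z+h\le\sqrt z$, the conditional average of $u_x$ at time $T$ is at most $z^{-1}z^{N_x/2}$. By \eqref{Ulow}, $z^{N_x}\le\sqrt{x+1}\,e^{-\gamma(x-1)}V_{T-h}$. Summing against $e^{\gamma x/4}$ shows that the conditional average of $W_T$ is at most $C\av{\sqrt{V_{T-h}}}\le C$, uniformly in $J$. For large $J$, the conditional average of $d_T$ is therefore below $1/2$. Fixing such a $J$, we get $\av{d_T}\le1-\varepsilon$ with $\varepsilon=p_J/2$.

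{\em Contraction.} As in \cite{hms}, set
\[
\Lambda=\sqrt{d\,[1+\theta(V+V')]},\qquad\text{with $\theta>0$ such that}\quad(1-\varepsilon)(1+8\theta)<1.
\]
This function satisfies \eqref{Lam}. For large $T$, \eqref{lyap} gives $\av{V_T+V_T'}\le\frac14(V+V')+4$. Also $\av{d_T}\le d$ in every case, and $\av{d_T}\le(1-\varepsilon)d$ when $V+V'\le16$. By the Cauchy-Schwarz inequality,
\[
\av{\Lambda_T}^2\le\Lambda^2\times
\begin{cases}(1-\varepsilon)(1+8\theta),&V+V'\le16,\\[2pt](1+8\theta)/(1+16\theta),&V+V'>16.\end{cases}
\]
Both factors are below one. At intermediate times $\av{d_t}\le Cd$, and hence $\av{\Lambda_t}\le C\Lambda$. Iterating the step proves \eqref{mix}.

Finally, when $d<1$ the two displacements in a step coincide unless $\xi_T\ge\kappa$. By \eqref{W}, this has probability at most $Ce^{-\alpha\kappa}\sqrt W\le Cd$. Since $d\le\Lambda$, the displacements in the $i$th step differ with probability at most $Ce^{-ci}\av{\Lambda_0}$. By the Borel-Cantelli lemma, they differ in only finitely many steps.

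\end{document}
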